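\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\Prd}[1]{\mathsf{Prd}_{#1}}
\newcommand{\Reg}[1]{\mathsf{Reg}(#1)}
\newcommand{\Ex}[1]{\mathsf{Ex}(#1)}
\newcommand{\reglex}[1]{(#1)_{\mathsf{reg/lex}}}
\newcommand{\exlex}[1]{(#1)_{\mathsf{ex/lex}}}
\newcommand{\exreg}[1]{(#1)_{\mathsf{ex/reg}}}
\newcommand{\Greg}{G^{\mathsf{reg}}}
\newcommand{\Gex}{G^{\mathsf{ex}}}
\newcommand{\id}{\mathrm{id}}

\title{Witnesses, pure existential completions\\ and regular completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

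\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Maietti and Trotta. It states that an elementary, pure existential doctrine $P$ is the pure existential completion of an elementary subdoctrine $P'$ exactly when the canonical functor from the $\mathsf{reg/lex}$-completion of the category of predicates of $P'$ to the regular completion of $P$ is an equivalence. The same holds for exact completions.

Both implications come from one observation: the preimages of an arrow under this functor are represented by the witnesses of a single existential statement. Projective objects and existential free elements are not needed.
\end{abstract}

\section{Introduction}

This paper offers a direct proof of the theorem of M.E.~Maietti and D.~Trotta \cite[Sec.~5]{MT} which recognizes pure existential completions from their regular and exact completions.

A lex category can be freely completed to a regular category or to an exact one \cite{CCM,Car,CV}. An elementary, pure existential doctrine $P$ also has a regular completion $\Reg{P}$ \cite{MPR} and an exact completion $\Ex{P}$ \cite{UEC}, the latter modelled on the tripos-to-topos construction \cite{HJP}. A further construction, the \emph{pure existential completion} introduced by Trotta \cite{Tro}, freely adds existential quantifiers to a doctrine.

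In detail, the theorem concerns an elementary subdoctrine $P'$ of $P$ and its category of predicates $\Prd{P'}$. Taking graphs of arrows induces two functors
\[
\Greg\colon\reglex{\Prd{P'}}\to\Reg{P},
\qquad
\Gex\colon\exlex{\Prd{P'}}\to\Ex{P},
\]
and each is an equivalence if and only if $P$ is the pure existential completion of $P'$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:exact} below). The case $P'=P$ is the characterization of doctrines with Hilbert's $\epsilon$-operators due to Maietti, F.~Pasquali and G.~Rosolini \cite{MPR}. The general case is applied in \cite{MT} to Joyal's arithmetic universes.

The theorem first appeared in \cite{MT21}, within a comparison of generalized existential completions with doctrines of weak subobjects. The later proof in \cite{MT} starts from the description of existential completions by existential free elements \cite{MT23}. It shows that these elements give projective objects, that such objects cover every object, and that every object embeds in one of them. It then applies A.~Carboni's recognition theorem for regular completions \cite[Lem.~5.1]{Car}. Its converse passes through weak subobjects, projectivity and the description in \cite{MT23} again. Projective covers are also the tool of recent work by F.~Dagnino and Pasquali on relational doctrines \cite{DP}.

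Here we compare the arrows of the two categories directly. An arrow of $\reglex{\Prd{P'}}$ is represented by an arrow $u$ of the base category, while an arrow of $\Reg{P}$ is a relation $\rho$. The key point is that \emph{$u$ represents a preimage of $\rho$ precisely when it witnesses a certain existential statement satisfied by $\rho$} (Lemma~\ref{lem:key}). The pure existential completion is defined by the existence of witnesses, so each half of the theorem takes a few lines. Sections~\ref{sec:doc}--\ref{sec:reg} set up the constructions that occur in the statement, and Section~\ref{sec:main} contains the proof. We use no result of \cite{MT,MT21,MT23} and no recognition theorem.

The ingredients have precedents. We use Carboni's explicit construction of the $\mathsf{reg/lex}$-completion \cite{Car}. The two conditions of Lemma~\ref{lem:CW} are a form of the \emph{relative covers} of \cite{MT}, and J.~Wrigley \cite{Wri} has pointed out that the order of the existential completion expresses Herbrand's theorem for Horn logic. Replacing a functional relation by a witness is the idea behind \cite{MPR}, and it is used in \cite{MT} for arrows out of projective objects. Our contribution is to turn this step into an exact description of the functor on all arrows, which makes the intermediate theory unnecessary.

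\section{Doctrines and their categories of predicates}\label{sec:doc}

Doctrines go back to F.W.~Lawvere \cite{Law}. Our terminology is that of \cite{QCFF,MT}.

\begin{definition}
A \textbf{primary doctrine} on a category $\mC$ with finite products is a functor $P$ from $\mC^{\mathrm{op}}$ to inf-semilattices. We write $P_f$ for reindexing along $f$. The doctrine is
\begin{itemize}
\item \textbf{elementary} if there are elements $\delta_A\in P(A\times A)$ such that, for all $X$ and $A$, the map $\psi\mapsto P_{\langle\pi_1,\pi_2\rangle}(\psi)\wedge P_{\langle\pi_2,\pi_3\rangle}(\delta_A)$ is left adjoint to reindexing along $\langle\pi_1,\pi_2,\pi_2\rangle\colon X\times A\to X\times A\times A$;
\item \textbf{pure existential} if reindexing along each product projection has a left adjoint, and these adjoints satisfy the Beck--Chevalley condition and Frobenius reciprocity.
\end{itemize}
An \textbf{elementary subdoctrine} $P'$ of an elementary doctrine $P$ is a family of sub-inf-semilattices $P'(A)\subseteq P(A)$ which is closed under reindexing and contains every $\delta_A$.
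\end{definition}

\noindent\textbf{Notation:} we use the usual logical notation for doctrines \cite[Ch.~3--4]{Jac}. An element $\alpha\in P(A)$ is written $\alpha(a)$, its reindexing along $f\colon X\to A$ is $\alpha(fx)$, and the order is $\vdash$. We write $a\doteq a'$ for $\delta_A$, keeping $=$ for equality of elements of a fibre. The left adjoint along $A\times Y\to A$ sends $\psi$ to $\exists y.\,\psi(a,y)$. The axioms above give the ordinary rules for $\top,\wedge,\doteq,\exists$. In particular we have
\[
\psi(x,a)\wedge a\doteq a'\vdash\psi(x,a'),
\qquad
\exists a.\,(fx\doteq a\wedge\psi(x,a))=\psi(x,fx).
\]

From now on, $P$ is an elementary, pure existential doctrine on $\mC$ and $P'$ is an elementary subdoctrine of $P$. A sequent between elements of $P'$ holds in $P'$ if and only if it holds in $P$.

\begin{definition}
The \textbf{category of predicates} $\Prd{P'}$ has as objects the pairs $(X,\xi)$ with $\xi\in P'(X)$. An arrow $(X,\xi)\to(A,\alpha)$ is represented by an arrow $f\colon X\to A$ of $\mC$ with $\xi(x)\vdash\alpha(fx)$. Two representatives $f,f'$ give the same arrow when $\xi(x)\vdash fx\doteq f'x$.
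\end{definition}

We denote an arrow of $\Prd{P'}$ and a chosen representative by the same letter. This category is lex. Its terminal object is $(1,\top)$, and the pullback of $f\colon(X,\xi)\to(A,\alpha)$ and $h\colon(Z,\zeta)\to(A,\alpha)$ is
\begin{equation}\label{eq:pb}
\bigl(X\times Z,\ \xi(x)\wedge\zeta(z)\wedge fx\doteq hz\bigr)
\end{equation}
with the two projections.

\section{The pure existential completion and its witnesses}

We work with the original construction of \cite{Tro}.

\begin{definition}
The \textbf{pure existential completion} $(P')^{\exists}$ has as fibre over $A$ the poset reflection of the following preorder. Its elements are the pairs $(Y,\psi)$ with $\psi\in P'(A\times Y)$, and $(X,\varphi)\leq(Y,\psi)$ means that
\[
\varphi(a,x)\vdash\psi(a,t(a,x))\quad\text{for some } t\colon A\times X\to Y.
\]
Reindexing acts on the variable $a$, and $P'$ embeds by $\alpha\mapsto(1,\alpha)$.
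\end{definition}

The inclusion of $P'$ in $P$ has a unique extension to $(P')^{\exists}$ that preserves existential quantifiers, namely
\[
c\colon(P')^{\exists}\to P,\qquad c_A(Y,\psi)=\exists y.\,\psi(a,y).
\]
To say that \textbf{$P$ is the pure existential completion of $P'$} is to say that $c$ is an isomorphism. We spell this out.

\begin{lemma}\label{lem:CW}
$P$ is the pure existential completion of $P'$ if and only if the following conditions hold.
\begin{itemize}
\item[\textup{(C)}] Every element of $P(A)$ is of the form $\exists y.\,\psi(a,y)$ with $\psi\in P'(A\times Y)$.
\item[\textup{(W)}] If $\alpha\in P'(A)$, $\psi\in P'(A\times Y)$ and $\alpha(a)\vdash\exists y.\,\psi(a,y)$, then there is a \textbf{witness}, that is, an arrow $t\colon A\to Y$ with $\alpha(a)\vdash\psi(a,ta)$.
\end{itemize}
In that case \textup{(W)} holds for every $\psi\in P(A\times Y)$.
\end{lemma}

\begin{proof}
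Condition (C) says that each $c_A$ is surjective. By adjointness, $c_A(X,\varphi)\vdash c_A(Y,\psi)$ means $\varphi(a,x)\vdash\exists y.\,\psi(a,y)$. So (W) over $A\times X$ implies that $c_A$ reflects the order, and the case $X=1$ gives the converse.

For the last claim, use (C) to write $\psi(a,y)=\exists z.\,\theta(a,y,z)$ with $\theta$ in $P'$. By (W) there is $\langle t,s\rangle\colon A\to Y\times Z$ with $\alpha(a)\vdash\theta(a,ta,sa)\vdash\psi(a,ta)$.
\end{proof}

\section{Regular and exact completions of categories and of doctrines}\label{sec:reg}

This section fixes the standard descriptions of the categories and functors in the theorem.

\begin{definition}[{\cite[Sec.~5]{Car}, \cite[Sec.~A1.3]{Joh}}]\label{def:reglex}
Let $\mD$ be a lex category. The objects of its \textbf{$\mathsf{reg/lex}$-completion} $\reglex{\mD}$ are the arrows of $\mD$. An arrow from $f\colon X\to A$ to $g\colon Y\to B$ is represented by an arrow $u\colon X\to Y$ such that $gu$ coequalizes the kernel pair of $f$. Two representatives $u,v$ give the same arrow when $gu=gv$.
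\end{definition}

The category $\mD$ embeds in $\reglex{\mD}$ by $X\mapsto\id_X$. A lex functor $H$ from $\mD$ to a regular category has a regular extension $H^{\mathsf{reg}}$ to $\reglex{\mD}$, unique up to isomorphism. It sends $f$ to the image of $Hf$. If $e_f\colon HX\to H^{\mathsf{reg}}f$ denotes the regular epimorphism onto this image, then $H^{\mathsf{reg}}$ sends the class of $u$ to the unique arrow $\rho$ such that
\begin{equation}\label{eq:ext}
\rho\circ e_f=e_g\circ Hu.
\end{equation}

\begin{definition}[{\cite[Sec.~3]{MPR}}]
The \textbf{regular completion} $\Reg{P}$ has as objects the pairs $(A,\alpha)$ with $\alpha\in P(A)$. An arrow $(A,\alpha)\to(B,\beta)$ is an element $\rho\in P(A\times B)$ which is
\begin{itemize}
\item \textbf{well defined}: $\rho(a,b)\vdash\alpha(a)\wedge\beta(b)$;
\item \textbf{entire}: $\alpha(a)\vdash\exists b.\,\rho(a,b)$;
\item \textbf{functional}: $\rho(a,b)\wedge\rho(a,b')\vdash b\doteq b'$.
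\end{itemize}
Composition is given by $(\tau\circ\rho)(a,c)=\exists b.\,(\rho(a,b)\wedge\tau(b,c))$, and the identity of $(A,\alpha)$ is $\alpha(a)\wedge a\doteq a'$.
\end{definition}

If $\gamma\vdash\beta$ in $P(B)$, the relation $\gamma(b)\wedge b\doteq b'$ is a monomorphism $(B,\gamma)\to(B,\beta)$, which we call an \emph{inclusion}. The category $\Reg{P}$ is regular. The image factorization of $\rho\colon(A,\alpha)\to(B,\beta)$ consists of $\rho$ itself, regarded as an arrow to $(B,\exists a.\,\rho(a,b))$, followed by the inclusion (see \cite[Sec.~3]{MPR}; the construction is that of a syntactic category \cite[Sec.~D1.4]{Joh}). In particular, $\beta(b)=\exists a.\,\rho(a,b)$ when $\rho$ is an isomorphism.

\begin{definition}
The \textbf{graph functor} $G\colon\Prd{P'}\to\Reg{P}$ sends each object to itself, and an arrow $f\colon(X,\xi)\to(A,\alpha)$ to the relation $\xi(x)\wedge fx\doteq a$.
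\end{definition}

This functor is lex. For $P'=P$ this is in \cite[Sec.~3]{MPR}, and $\Prd{P'}\to\Prd{P}$ is lex by \eqref{eq:pb}. Hence $G$ has a regular extension $\Greg\colon\reglex{\Prd{P'}}\to\Reg{P}$.

Finally, a regular category $\mR$ has a free exact completion $\exreg{\mR}$. The embedding $\mR\to\exreg{\mR}$ is regular, full and faithful, and every object of $\exreg{\mR}$ is a regular quotient of an object of $\mR$ \cite{CV,Lack}. One has $\exlex{\mD}\simeq\exreg{\reglex{\mD}}$ \cite{CV}, and the \textbf{exact completion} of $P$ is $\Ex{P}=\exreg{\Reg{P}}$. The functor $\Gex\colon\exlex{\Prd{P'}}\to\Ex{P}$ is the extension of $\Greg$ to the $\mathsf{ex/reg}$-completions.

\section{A direct proof of the characterization of pure existential completions}\label{sec:main}

Write $F$ for $\Greg$. Throughout this section
\[
f\colon(X,\xi)\to(A,\alpha),\qquad g\colon(Y,\eta)\to(B,\beta)
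\]
denote objects of $\reglex{\Prd{P'}}$. By the description of images in $\Reg{P}$,
\[
Ff=\bigl(A,\ \exists x.\,(\xi(x)\wedge fx\doteq a)\bigr),
\qquad
e_f(x,a)=\bigl(\xi(x)\wedge fx\doteq a\bigr).
\]
In particular $F(\id_{(A,\alpha)})=(A,\alpha)$. Also, for $\psi\in P'(A\times Y)$, the first projection $p_\psi\colon(A\times Y,\psi)\to(A,\top)$ satisfies
\begin{equation}\label{eq:proj}
F(p_\psi)=\bigl(A,\ \exists y.\,\psi(a,y)\bigr).
\end{equation}

By Definition~\ref{def:reglex} and \eqref{eq:pb}, an arrow $u\colon X\to Y$ of $\mC$ represents an arrow $f\to g$ when
\begin{gather}
\xi(x)\vdash\eta(ux),\label{eq:a}\\
\xi(x)\wedge\xi(x')\wedge fx\doteq fx'\vdash gux\doteq gux'.\label{eq:b}
\end{gather}
Two such arrows $u,v$ represent the same arrow when $\xi(x)\vdash gux\doteq gvx$. Computing the two composites in \eqref{eq:ext}, we see that $F$ sends the class of $u$ to $\rho\colon Ff\to Fg$ if and only if
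\begin{equation}\label{eq:c}
\bigl(\xi(x)\wedge\rho(fx,b)\bigr)=\bigl(\xi(x)\wedge gux\doteq b\bigr).
\end{equation}
These three conditions on $u$ collapse to one.

\begin{lemma}\label{lem:key}
Let $\rho\colon Ff\to Fg$ be an arrow of $\Reg{P}$. An arrow $u\colon X\to Y$ of $\mC$ represents an arrow $f\to g$ which $F$ sends to $\rho$ if and only if
\begin{equation}\label{eq:star}
\xi(x)\vdash\eta(ux)\wedge\rho(fx,gux).\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Substituting $gux$ for $b$ in \eqref{eq:c} gives $\xi(x)\vdash\rho(fx,gux)$, which together with \eqref{eq:a} is \eqref{eq:star}.

Conversely, assume \eqref{eq:star}, which contains \eqref{eq:a}. Then \eqref{eq:b} holds because $\rho$ is functional:
\[
\xi(x)\wedge\xi(x')\wedge fx\doteq fx'\ \vdash\ \rho(fx,gux)\wedge\rho(fx,gux')\ \vdash\ gux\doteq gux'.
\]
In \eqref{eq:c}, the left side entails the right by \eqref{eq:star} and functionality. The right side entails the left by \eqref{eq:star} and substitution of equals.
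\end{proof}

\begin{theorem}[Maietti--Trotta]\label{thm:main}
Let $P$ be an elementary, pure existential doctrine and $P'$ an elementary subdoctrine. The functor
\[
F=\Greg\colon\reglex{\Prd{P'}}\to\Reg{P}
\]
is an equivalence if and only if $P$ is the pure existential completion of $P'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:CW}, we must show that $F$ is an equivalence if and only if (C) and (W) hold.

\smallskip
$(\Leftarrow)$ \emph{$F$ is essentially surjective} by (C) and \eqref{eq:proj}.

\emph{$F$ is faithful.} If $u$ and $v$ both satisfy \eqref{eq:star} for the same $\rho$, then $\xi(x)\vdash gux\doteq gvx$, since $\rho$ is functional.

\emph{$F$ is full.} Let $\rho\colon Ff\to Fg$. Since $\rho$ is entire, $\xi(x)\vdash\exists b.\,\rho(fx,b)$. Since it is well defined, $\rho(fx,b)\vdash\exists y.\,(\eta(y)\wedge gy\doteq b)$. Hence
\[
\xi(x)\vdash\exists y.\,\bigl(\eta(y)\wedge\rho(fx,gy)\bigr).
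\]
The last claim of Lemma~\ref{lem:CW} provides a witness $u\colon X\to Y$, and being a witness is exactly \eqref{eq:star}.

\smallskip
$(\Rightarrow)$ \emph{Condition \textup{(W)}.} Suppose $\alpha(a)\vdash\exists y.\,\psi(a,y)$ with $\alpha$ and $\psi$ in $P'$. By \eqref{eq:proj} there is an inclusion $F(\id_{(A,\alpha)})\to F(p_\psi)$. As $F$ is full, this inclusion has a preimage, represented by some $\langle s,t\rangle\colon A\to A\times Y$. Now \eqref{eq:star} gives
\[
\alpha(a)\vdash\psi(sa,ta)\wedge a\doteq sa,
\]
so $\alpha(a)\vdash\psi(a,ta)$.

\emph{Condition \textup{(C)}.} Given $\gamma\in P(B)$, choose an isomorphism $\rho\colon Ff\to(B,\gamma)$. The same relation is an arrow from $Ff$ to $(B,\top)=F(\id_{(B,\top)})$. As $F$ is full, this arrow has a preimage, represented by some $u\colon X\to B$. Then
\[
\gamma(b)=\exists a.\,\rho(a,b)=\exists x.\,\bigl(\xi(x)\wedge\rho(fx,b)\bigr)=\exists x.\,\bigl(\xi(x)\wedge ux\doteq b\bigr).
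\]
The first equality holds because $\rho$ is an isomorphism, the second because $\rho(a,b)\vdash\exists x.\,(\xi(x)\wedge fx\doteq a)$, and the third by \eqref{eq:c}. The predicate $\xi(x)\wedge ux\doteq b$ belongs to $P'$, as required.
\end{proof}

We now pass to exact completions. One direction needs an argument, because a regular functor can become an equivalence on $\mathsf{ex/reg}$-completions without being one. An example is $\mR\to\exreg{\mR}$ when $\mR$ is not exact.

\begin{corollary}[Maietti--Trotta]\label{cor:exact}
Under the same hypotheses, the functor $\Gex\colon\exlex{\Prd{P'}}\to\Ex{P}$ is an equivalence if and only if $P$ is the pure existential completion of $P'$.
\end{corollary}

\begin{proof}
If $F$ is an equivalence, so is its extension $\Gex$. By Theorem~\ref{thm:main}, it remains to prove the converse.

Suppose that $\Gex$ is an equivalence. Its restriction $F$ is then full and faithful. Let $(B,\gamma)$ be an object of $\Reg{P}$. Every object of $\exlex{\Prd{P'}}$ is a regular quotient of some $f$, so there is a regular epimorphism $Ff\to(B,\gamma)$ in $\Ex{P}$. By fullness, the composite
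\[
Ff\twoheadrightarrow(B,\gamma)\rightarrowtail(B,\top)=F(\id_{(B,\top)})
\]
is $Fw$ for an arrow $w$ of $\reglex{\Prd{P'}}$. Both $F$ and the full embedding $\Reg{P}\to\Ex{P}$ preserve images. Hence $(B,\gamma)\cong F(\mathrm{Im}\,w)$, and $F$ is essentially surjective.
\end{proof}

Recall that $P$ has \textbf{Hilbert's $\epsilon$-operators} if for every $\psi\in P(A\times Y)$ there is $t\colon A\to Y$ with $\exists y.\,\psi(a,y)=\psi(a,ta)$. The characterization of \cite{MPR} follows at once.

\begin{corollary}
$P$ has Hilbert's $\epsilon$-operators if and only if $\reglex{\Prd{P}}\to\Reg{P}$ is an equivalence, if and only if $\exlex{\Prd{P}}\to\Ex{P}$ is an equivalence.
\end{corollary}

\begin{proof}
Take $P'=P$, so that (C) holds with $Y=1$. An $\epsilon$-operator for $\psi$ is a witness for every instance of (W) involving $\psi$. Conversely, (W) with $\alpha(a)=\exists y.\,\psi(a,y)$ yields an $\epsilon$-operator. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}.
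\end{proof}

\begin{remark}
If $Q$ is any elementary doctrine, then $Q^{\exists}$ is elementary and pure existential, with $Q$ as an elementary subdoctrine \cite{Tro}. Therefore
\[
\Reg{Q^{\exists}}\simeq\reglex{\Prd{Q}}
\qquad\text{and}\qquad
\Ex{Q^{\exists}}\simeq\exlex{\Prd{Q}}.
\]
The description of arithmetic universes in \cite{MT} uses the second equivalence, with $Q$ the doctrine of predicates of a Skolem theory.
\end{remark}

\section{Conclusion}

We have proved the characterization of \cite{MT}, in both directions and for both completions, from the explicit definitions of the categories involved. The proof also shows what each hypothesis does. The functor $\Greg$ is always faithful. Condition (C) makes it essentially surjective, and (C) with (W) makes it full. In the other direction, fullness alone gives (W), and fullness with essential surjectivity gives (C).

\end{document}
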